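\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Dd}{{\mathbb{D}}}
\newcommand{\Nn}{{\mathbb{N}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diz}{(1-|z|)}

\begin{document}

\title[A short proof of the comparison of summatory conditions]
{A short proof of the comparison theorem for summatory conditions on bounded holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separated sequence $Z$ in the unit disk is $\theta$-thin when
$\sum_{z\in Z}\diz e^{\theta\diz}|f(z)|$ is finite for some bounded holomorphic $f\not\equiv0$. Eiderman and Thomas showed that comparable positive functions $\theta$ have the same thin sequences and that, within the nontrivial range, functions whose ratio tends to infinity do not. We give a short, self-contained proof. Thickness comes from the mean value property on disjoint disks. Thinness comes from a set of binary digits chosen by a one-line rule. The other results in the introduction of their paper follow from the same two tools.
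\end{abstract}

\maketitle

\section{Introduction and main results}
\label{intro}

\footnotetext{{\it 2020 Mathematics Subject Classification} 30H05, 30J10}

Given a class of holomorphic functions, points $z_k$ of their domain and weights $t_k>0$, one may ask whether $\sum_k t_k|f(z_k)|$ can converge for a nonzero member $f$ of the class. The question goes back to Nikolski and Khavinson; see \cite{EE} and \cite{ET} for its history and applications.

Here the class is $H^\infty$, the bounded holomorphic functions on the unit disk $\Dd$. The weights $t_k=1$ and $t_k=1-|z_k|$ are treated in \cite{EE}, and the latter also in \cite{NPT}. Eiderman and Thomas \cite{ET} compared general radial weights, in the following setting.

\begin{definition}
\label{separ}
A sequence $Z\subset\Dd\setminus\{0\}$ is \emph{separated} if, for some $\delta\in(0,1)$, any two of its terms $z,w$ satisfy
\begin{equation}
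\label{eqsepar}
|z-w|\ge\delta\,|1-\overline zw|.
\end{equation}
\end{definition}

For a real function $\theta$ on $(0,1)$ put $\rho_\theta(t)=te^{\theta(t)}$. We abbreviate $\rho_{\theta_i}$ to $\rho_i$.

\begin{definition}
\label{defthin}
We call $Z$ \emph{$\theta$-thin} when some $f\in H^\infty$, $f\not\equiv0$, satisfies
\begin{equation}
\label{eqthin}
\sum_{z\in Z}\rho_\theta\diz\,|f(z)|<\infty,
\end{equation}
and \emph{$\theta$-thick} otherwise. We write $\Lambda_\theta$ for the family of all separated $\theta$-thin sequences.
\end{definition}

A separated sequence has finitely many points in each compact subset of $\Dd$, so $\Lambda_\theta$ depends only on the values of $\theta$ near $0$. A Blaschke sequence, meaning one with $\sum\diz<\infty$, is the zero set of a Blaschke product and is therefore thin for every $\theta$.

The four statements below are due to Eiderman and Thomas, and carry the same numbers as in the arXiv version of \cite{ET}. We leave out their continuity assumptions, which we do not need. The first statement identifies the nontrivial range of positive $\theta$.

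\begin{theorem}
\label{existthin}
For $\theta$ positive and nonincreasing, $\Lambda_\theta$ contains a non-Blaschke sequence exactly when
\begin{equation}
\label{eqexist}
\int_0\frac{dt}{t\theta(t)}=\infty.
\end{equation}
\end{theorem}

The second is the main theorem.

\begin{theorem}
\label{equivthin}
a) Let $\theta_1,\theta_2$ be positive, with $\theta_1/\theta_2$ and $\theta_2/\theta_1$ bounded near $0$. Then $\Lambda_{\theta_1}=\Lambda_{\theta_2}$.

b) Let $\theta_2$ be positive and nonincreasing and satisfy \eqref{eqexist}, and let $\theta_1(t)/\theta_2(t)\to\infty$ as $t\to0$. Then some separated sequence is $\theta_2$-thin and $\theta_1$-thick.
\end{theorem}

The last two concern small weights.

\begin{proposition}
\label{existthick}
Let $\rho_\theta(t)$ be nondecreasing and $\rho_\theta(t)/t$ bounded. Separated $\theta$-thick sequences exist exactly when
\begin{equation}
\label{eqexthick}
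\int_0\frac{\rho_\theta(t)}{t^2}\,dt=\infty.
\end{equation}
\end{proposition}

\begin{proposition}
\label{equivthinsmall}
Let $\rho_1$ be nondecreasing and satisfy \eqref{eqexthick}, let $\rho_1(t)/t$ be bounded, and let $\rho_1(t)/\rho_2(t)\to\infty$ as $t\to0$. Then there is a separated $\theta_1$-thick sequence $Z$ with $\sum_{z\in Z}\rho_2\diz<\infty$. In particular, \eqref{eqthin} holds on $Z$ with $\theta=\theta_2$ for all $f\in H^\infty$.
\end{proposition}

The difficulty lies in Theorem \ref{equivthin} (b). Its proof in \cite{ET} has three stages. The numbers of points in the dyadic annuli are first adjusted to meet two monotonicity conditions. A thin sequence with these numbers of points is then supplied by a lemma for whose proof the reader is sent to \cite[Lemma 4.3]{EE}. Finally, thickness is derived from Harnack's inequality and a lemma of \cite{NPT}, which bounds $\log(1/|f|)$ by a positive harmonic function away from the zeros of $f$. For the necessity in Theorem \ref{existthin}, the theorem of Lyubarskii and Seip \cite{LS} is invoked.

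We use none of these results. The mean value property, applied directly to $\log(1/|f|)$, replaces the harmonic majorant. One explicit formula gives the points, their exact number and the function that is small on them, so nothing has to be adjusted. The facts we take for granted are Jensen's formula, the mean value property, and the description of zero sets of $H^\infty$ by the Blaschke condition.

Several ideas are borrowed. The measure in Proposition \ref{cantor} is a dyadic Cantor measure of the kind used by Pau and Thomas \cite[Lemma 7]{PT}, who follow \cite[pp.~51--52]{LS}. The remark that the levels where its density doubles contribute only a geometric series is also in \cite{PT}. Describing the measure by digits, with the rule \eqref{rule}, shortens that construction. Lemma \ref{mean} is a summed variant of \cite[Lemma 2.2]{ET}. Discarding the points close to zeros is a standard step, see \cite{NPT}, \cite{PT}, and area estimates for superharmonic functions serve related purposes in \cite{LS} and \cite{BNT}. The argument for Theorem \ref{equivthin} (a), the elementary Lemma \ref{series}, and the treatment of small weights follow \cite{ET}. What we contribute is the shorter route.

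Section \ref{suffnec} states the two tools, Section \ref{proofs} derives the results above from them, and Section \ref{prooflemma} proves the tools.

\section{A necessary condition and a sufficient condition}
\label{suffnec}

Let
$$
Y_m:=\{z:2^{-m-1}<1-|z|\le2^{-m}\},\qquad m\ge0.
$$
The first tool limits how small a bounded function can be on a separated sequence.

\begin{lemma}
\label{mean}
Let $Z$ be separated and let $f\in H^\infty$, $f\not\equiv0$, $|f|\le1$. There are a Blaschke sequence $E\subset Z$ and a constant $C>0$ such that
$$
\sum_{z\in(Z\setminus E)\cap Y_m}\log\frac1{|f(z)|}\le C2^m\quad\text{for all }m.
$$
\end{lemma}

Notice that if $f$ satisfies \eqref{eqthin}, then
\begin{equation}
\label{eqEf}
E_f:=\{z\in Z:e^{\theta\diz}|f(z)|>1\}\quad\text{is a Blaschke sequence,}
\end{equation}
because each $z\in E_f$ contributes more than $1-|z|$ to the sum.

\begin{corollary}
\label{count}
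If $Z\in\Lambda_\theta$, there are a Blaschke sequence $E\subset Z$ and a constant $C>0$ such that
$$
\sum_{z\in(Z\setminus E)\cap Y_m}\theta\diz\le C2^m\quad\text{for all }m.
$$
\end{corollary}

\begin{proof}
Take $f\not\equiv0$ satisfying \eqref{eqthin} and $|f|\le1$, and add $E_f$ to the set $E$ of Lemma \ref{mean}. Off $E_f$ we have $\theta\diz\le\log(1/|f(z)|)$.
\end{proof}

The second tool shows that the bound of Lemma \ref{mean} is attained, up to a constant, on sets defined by binary digits. Given $F\subset\Nn=\{1,2,\dots\}$, put $d_0=1$ and, for $m\ge1$,
\begin{gather*}
d_m:=\begin{cases}d_{m-1}&\text{if }m\in F,\\ 2d_{m-1}&\text{if }m\notin F,\end{cases}\\
Z_m:=\Bigl\{(1-2^{-m})\exp\Bigl(2\pi i\sum_{j\in F,\ j\le m}\xi_j2^{-j}\Bigr):\xi_j\in\{0,1\}\Bigr\}.
\end{gather*}
The digits in $F$ are free and the others are set to $0$. Thus $Z_m\subset Y_m$, and $Z_m$ has exactly $2^m/d_m$ points.

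\begin{proposition}
\label{cantor}
For any $F\subset\Nn$ the sequence $\bigcup_mZ_m$ is separated, and there is a zero-free $f\in H^\infty$ such that $|f|\le e^{-2d_m}$ on $Z_m$ for all $m\ge1$.
\end{proposition}

\section{Proofs of the main results}
\label{proofs}

By comparison on dyadic intervals, and under the stated monotonicity assumptions, \eqref{eqexist} is equivalent to $\sum_m1/\theta(2^{-m})=\infty$, and \eqref{eqexthick} to $\sum_m2^m\rho_\theta(2^{-m})=\infty$.

\begin{proof}[Proof of Theorem \ref{equivthin} (a)]
Choose $n\in\Nn$ with $\theta_2\le n\theta_1$ near $0$. Let $Z\in\Lambda_{\theta_1}$, let $f\not\equiv0$ satisfy \eqref{eqthin} for $\theta_1$, and let $B$ be the Blaschke product with zeros at the points \eqref{eqEf}. Then $g=Bf^n$ vanishes on $E_f$, and at all but finitely many other points of $Z$,
$$
e^{\theta_2\diz}|g(z)|\le\bigl(e^{\theta_1\diz}|f(z)|\bigr)^n\le e^{\theta_1\diz}|f(z)|.
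$$
So $Z\in\Lambda_{\theta_2}$. The reverse inclusion follows by symmetry.
\end{proof}

For part (b) we need a remark on series.

\begin{lemma}
\label{series}
Let $x_m,\eps_m>0$ be given for $m\in F\subset\Nn$, with $x_m$ bounded, $\sum_Fx_m=\infty$ and $\eps_m\to0$. Then some $L\subset F$ has $\sum_Lx_m=\infty$ and $\sum_L\eps_mx_m<\infty$.
\end{lemma}

\begin{proof}
Choose successive disjoint blocks $L_1,L_2,\dots$ of $F$. Start $L_j$ so late that $\eps_m\le2^{-j}$ from there on, and end it as soon as $\sum_{L_j}x_m\ge1$. This sum is then at most $1+\sup x_m$. Take $L=\bigcup_jL_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivthin} (b)]
Changing $\theta_1$ away from $0$, we may assume that it is positive. Put $b_m=\theta_1(2^{-m})$. There is a positive nondecreasing sequence $a_m\to\infty$ with
$$
\sum_m\frac1{a_m}=\infty,\qquad a_m=o(b_m),\qquad a_m\ge\theta_2(2^{-m})\ \text{ for large }m.
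$$
Indeed, if $\theta_2$ is unbounded, take $a_m=\theta_2(2^{-m})$. If it is bounded, note that $b_m\to\infty$ and take $a_m=\min\{m,\inf_{j\ge m}\sqrt{b_j}\}$.

\emph{The sequence.} Define $F$, and with it the numbers $d_m$, recursively by the rule
\begin{equation}
\label{rule}
m\in F\iff d_{m-1}\ge a_m.
\end{equation}
Then $d_m\ge a_m$ for $m\in F$. A doubling occurs only when $d_{m-1}<a_m$, so by induction $d_m\le\max\{1,2a_m\}$ for all $m\ge1$. Hence $\sum_m1/d_m=\infty$. As $m$ runs through $\Nn\setminus F$, the values of $d_m$ are $2,4,8,\dots$, so these indices contribute at most $1$ to the sum. Thus $\sum_F1/d_m=\infty$, and Lemma \ref{series} gives $L\subset F$ with
\begin{equation}
\label{eqL}
\sum_{m\in L}\frac1{d_m}=\infty,\qquad\sum_{m\in L}\frac{e^{-a_m}}{d_m}<\infty.
\end{equation}
Let $Z=\bigcup_{m\in L}Z_m$. It is separated by Proposition \ref{cantor}.

\emph{$Z$ is $\theta_2$-thin.} Take $f$ from Proposition \ref{cantor}. For large $m\in L$,
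$$
\sum_{z\in Z_m}\rho_2\diz|f(z)|\le\frac{2^m}{d_m}\,2^{-m}e^{a_m-2d_m}\le\frac{e^{-a_m}}{d_m},
$$
which is summable over $L$ by \eqref{eqL}.

\emph{$Z$ is $\theta_1$-thick.} Otherwise Corollary \ref{count} gives a Blaschke sequence $E$ with $b_m\,\#(Z_m\setminus E)\le C2^m$ for $m\in L$. Therefore
$$
\frac1{d_m}=2^{-m}\#Z_m\le2^{-m}\#(Z_m\cap E)+\frac C{b_m},\qquad m\in L.
$$
Since $d_m=O(a_m)=o(b_m)$, the last term is at most $1/(2d_m)$ for large $m$. The Blaschke condition for $E$ now yields $\sum_L1/d_m<\infty$, contrary to \eqref{eqL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existthin}]
If \eqref{eqexist} holds, apply Theorem \ref{equivthin} (b) with $\theta_2=\theta$ and $\theta_1(t)=\theta(t)\log(1/t)$. The resulting sequence is $\theta_1$-thick, hence not Blaschke.

Suppose that \eqref{eqexist} fails and $Z\in\Lambda_\theta$. For $m\ge1$ we have $\theta\diz\ge\theta(2^{-m})$ on $Y_m$. By Corollary \ref{count}, the sum of $1-|z|$ over $(Z\setminus E)\cap Y_m$ is thus at most $C/\theta(2^{-m})$. This is summable, so $Z$ is a Blaschke sequence.
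\end{proof}

\begin{proof}[Proof of Proposition \ref{equivthinsmall}]
Take $F=\Nn$, so that $\#Z_m=2^m$. Apply Lemma \ref{series} with $x_m=2^m\rho_1(2^{-m})$ and $\eps_m=\rho_2(2^{-m})/\rho_1(2^{-m})$, and let $Z=\bigcup_{m\in L}Z_m$. Then $\sum_Z\rho_2\diz=\sum_L\eps_mx_m<\infty$.

Given $f\not\equiv0$ with $|f|\le1$, take $E$ and $C$ from Lemma \ref{mean}. For large $m\in L$, at most $2^m/4$ points of $Z_m$ lie in the Blaschke sequence $E$, and at most $2^m/4$ others have $\log(1/|f|)>4C$. So $Z_m$ contributes at least $\frac12e^{-4C}x_m$ to $\sum_Z\rho_1\diz|f(z)|$, and this series diverges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{existthick}]
If \eqref{eqexthick} holds, use Proposition \ref{equivthinsmall} with $\rho_1=\rho_\theta$ and $\rho_2(t)=t\rho_\theta(t)$. If it fails, then $\sum_m2^m\rho_\theta(2^{-m})<\infty$. A separated sequence has $O(2^m)$ points in $Y_m$, as one sees from the areas of the disjoint disks $D_z$ below. Hence it satisfies \eqref{eqthin} with $f\equiv1$.
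\end{proof}

\section{Proof of Lemma \ref{mean} and Proposition \ref{cantor}}
\label{prooflemma}

\begin{proof}[Proof of Lemma \ref{mean}]
For $z\in Z$ let $D_z$ be the open disk with center $z$ and radius $\frac\delta2\diz$. These disks are pairwise disjoint, by \eqref{eqsepar} and the inequality $|1-\overline zw|\ge\max\{1-|z|,1-|w|\}$.

Let $E$ consist of the finitely many $z\in Z$ with $|z|<3/4$, together with those for which $D_z$ contains a zero $a$ of $f$. In the latter case $1-|z|\le2(1-|a|)$, and different disks contain different zeros. So $E$ is a Blaschke sequence.

Put $u=\log(1/|f|)\ge0$. By Jensen's formula, $I(r)=\int_0^{2\pi}u(re^{it})\,dt$ is finite and nonincreasing on $(0,1)$. If $z\in(Z\setminus E)\cap Y_m$, then $m\ge2$ and $u$ is harmonic in $D_z$. This disk has radius at least $\delta2^{-m-2}$ and lies in the annulus $1-2^{1-m}<|w|<1$. The mean value property and the disjointness of the disks give
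$$
\pi\delta^24^{-m-2}\sum_{z\in(Z\setminus E)\cap Y_m}u(z)
\le\int_{1-2^{1-m}}^1I(r)\,r\,dr\le2^{1-m}I(1/2),
$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cantor}]
Distinct points $z\in Z_m$ and $w\in Z_n$, $m\le n$, are at distance at least $2^{-m-1}$: compare their arguments if $m=n$ and their moduli if $m<n$. Hence
$|1-\overline zw|\le1-|z|^2+|z-w|\le5|z-w|$, and the union is separated.

Let $\xi_j$, $j\in F$, be independent random variables, equal to $0$ or $1$ with probability $1/2$ each. Writing $\mathbb E$ for expectation, set
$$
\zeta=\exp\Bigl(2\pi i\sum_{j\in F}\xi_j2^{-j}\Bigr),\qquad
f(z)=\exp\Bigl(-128\,\mathbb E\,\frac{\zeta+z}{\zeta-z}\Bigr).
$$
Then $f$ is holomorphic and zero-free in $\Dd$, and
$$
\log\frac1{|f(z)|}=128\,\mathbb E\,\frac{1-|z|^2}{|\zeta-z|^2}\ge0,
$$
so $|f|\le1$. Fix $z\in Z_m$. With probability $1/\#Z_m=d_m2^{-m}$, the digits $\xi_j$ with $j\le m$ are those that define $z$. In that event $|\zeta-z|\le(2\pi+1)2^{-m}<8\cdot2^{-m}$. Since $1-|z|^2\ge2^{-m}$, we obtain
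$$
\log\frac1{|f(z)|}\ge128\cdot d_m2^{-m}\cdot\frac{2^{-m}}{64\cdot4^{-m}}=2d_m,
$$
as claimed.
\end{proof}

\end{document}
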